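\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\cu}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Coarsely elliptic convex functionals]{De Giorgi--Nash--Moser estimates for coarsely elliptic convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coarse ellipticity replaces pointwise bounds on the coefficients of an elliptic equation by bounds on effective energies of cubes of all sizes. Armstrong, Avelin, Kuusi and Turpeinen recently found the optimal range of exponents in which it implies local boundedness and the Harnack inequality for linear symmetric equations. We solve the corresponding nonlinear problem. Quasiminimizers of a doubling convex functional with coarse $(p,q)$-growth are locally bounded under one explicit inequality between the exponents. If the functional is $p$-homogeneous, they also satisfy the Harnack inequality with constant $\exp(C\Theta^{1/p})$, where $\Theta$ is the coarse ellipticity ratio. Examples show that this constant is sharp, and that so is the threshold on the exponents in dimension at least three. No Euler--Lagrange equation is used.
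\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The letters $C$ and $N$ stand for constants, at least equal to $1$, which may change from line to line and depend only on the data listed in Section \ref{sec:coarse}. We write $X\lesssim Y$ for $X\le CY$. Suprema and infima of functions are essential ones, and $w_U=\fint_Uw$.

Let $n\ge2$ and $\cu=(-\frac12,\frac12)^n$. We are interested in two estimates for solutions of elliptic problems in $\cu$, namely local boundedness and the Harnack inequality:
\begin{equation}\label{LB}\tag{LB}
\sup_{\frac12\cu}u\le C_{\mathrm B}\|u_+\|_{L^1(\cu)},
\end{equation}
\begin{equation}\label{H}\tag{H}
\sup_{\frac12\cu}u\le C_{\mathrm H}\inf_{\frac12\cu}u\qquad\text{if }u\ge0.
\end{equation}
For uniformly elliptic equations $\operatorname{div}(\mathbf a\nabla u)=0$, they go back to De Giorgi, Nash and Moser. Trudinger \cite{T} proved them when $\mathbf a\in L^a$ and $\mathbf a^{-1}\in L^b$ with $\frac1a+\frac1b<\frac2n$. Bella and Sch\"affner \cite{BS1} reached the optimal range $\frac1a+\frac1b<\frac2{n-1}$.

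Integrability measures the size of the coefficients and ignores their arrangement. Coarse ellipticity, introduced by Armstrong and Kuusi \cite{AK} in homogenization theory, measures effective conductivities of cubes instead. Armstrong, Avelin, De Filippis, Kuusi and Mingione \cite{AADKM} deduced local boundedness and \eqref{H} from a version of this condition. Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT} then obtained the optimal range of exponents for $n\ge3$, which contains the range of \cite{BS1}. Both papers deal with linear symmetric equations.

For nonlinear problems, the corresponding results assume pointwise growth conditions. Under standard $p$-growth, \eqref{LB} and \eqref{H} hold for all quasiminimizers, by Giaquinta and Giusti \cite{GG} and DiBenedetto and Trudinger \cite{DT}. Local boundedness is known in the optimal range for $(p,q)$-growth with bounded coefficients \cite{HS} and for $p$-Laplace equations with integrable weights \cite{BS2}. The two kinds of degeneracy are combined, in a smaller range, in \cite{CMM}.

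This leaves the question of whether coarse ellipticity alone yields such estimates for nonlinear problems, and in which range. To our knowledge it was open even for the weighted $p$-Laplacian. We answer it for quasiminimizers of convex functionals.

\subsection{The setting}

Let $F:\cu\times\R^n\to[0,\infty)$ be measurable in $x$, convex and even in $\xi$, and such that for some $D\ge1$ and all $\xi$,
\begin{equation}\label{F}\tag{F}
F(x,0)=0,\qquad F(x,2\xi)\le DF(x,\xi),\qquad F(\cdot,\xi)\in L^1(\cu).
\end{equation}
No estimate will depend on these $L^1$ norms. We set $E(u,U)=\int_UF(x,\nabla u)\,dx$.

Smooth functions need not be dense among functions of finite energy, so we leave a choice of the competitors. Let $\X$ be a vector space of functions $u\in W^{1,1}(\cu)$ with $E(u,\cu)<\infty$. We assume that $\X$ contains the Lipschitz functions, and that $f\circ u\in\X$ whenever $u\in\X$ and $f:\R\to\R$ is Lipschitz and piecewise $C^1$. Then $\X$ is stable under $\max$ and $\min$, and its bounded elements form an algebra. One may take all functions of finite energy, or the closure of the Lipschitz functions for convergence in $W^{1,1}$ and in energy.

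\begin{Def}
Let $K\ge1$. A function $u\in\X$ is a \emph{$K$-quasiminimizer} if
\begin{equation}\label{QM}
E(u,\{\varphi\ne0\})\le K\,E(u+\varphi,\{\varphi\ne0\})
\end{equation}
for every $\varphi\in\X$ with compact support in $\cu$. It is a \emph{$K$-quasisubminimizer} (resp.\ \emph{$K$-quasisuperminimizer}) if this is required only for $\varphi\le0$ (resp.\ $\varphi\ge0$).
\end{Def}

Minimizers of $\int f(x,u,\nabla u)$ with $F\le f\le KF$ are $K$-quasiminimizers. So are weak solutions, with test functions in $\X$, of $\operatorname{div}A(x,u,\nabla u)=0$, provided that
\[
A(x,z,\xi)\cdot\xi\ge F(x,\xi),\qquad 2|A(x,z,\xi)\cdot\zeta|\le F(x,\xi)+KF(x,\zeta).
\]
To see this, test the equation with $\varphi$. Subsolutions and supersolutions satisfy the one-sided conditions in the same way.

\subsection{Coarse ellipticity}\label{sec:coarse}

Fix $1<p\le q<\infty$ and put $G(y)=\max(y^p,y^q)$. Let $\D_k$ be the partition of $\cu$, up to a null set, into $3^{kn}$ open cubes of side $3^{-k}$. For $Q\in\D_k$, let $\X_0(Q)$ consist of the elements of $\X\cap W^{1,1}_0(\cu)$ which vanish outside $Q$. We define $\Lambda(Q)$ and $\lambda(Q)$ as the best constants in
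\begin{align}
\inf_{\chi\in\X_0(Q)}\fint_QF(x,\xi+\nabla\chi)&\le\Lambda(Q)\,G(|\xi|),&&\xi\in\R^n,\label{upper}\\
\lambda(Q)\Big|\fint_Q\nabla u\Big|^p&\le\fint_QF(x,\nabla u),&&u\in\X.\label{lower}
\end{align}
For nonnegative numbers $f(Q)$, write $\|f\|_{k,a}=\big(3^{-kn}\sum_{Q\in\D_k}f(Q)^a\big)^{1/a}$, with a maximum if $a=\infty$. Given $s,t\ge0$, $a\in[1,\infty]$ and $b\in[\frac1{p-1},\infty]$, we call $F$ \emph{coarsely elliptic} if
\begin{equation}\label{CE}\tag{CE}
\Lambda:=\sup_{k\ge0}3^{-ks}\|\Lambda(\cdot)\|_{k,a}<\infty,\qquad
\lambda^{-1}:=\sup_{k\ge0}3^{-kt}\|\lambda(\cdot)^{-1}\|_{k,b}<\infty.
\end{equation}
The \emph{coarse ellipticity ratio} is $\Theta=\Lambda/\lambda$. Taking $u=\xi\cdot x+\chi$ with $|\xi|=1$ shows that $\lambda(\cu)\le\Lambda(\cu)$, so $\Theta\ge1$. The relevant exponents are
\begin{equation}\label{kappa}
\sigma=s+\frac{n-1}a,\qquad\tau=t+\frac{n-1}b,\qquad
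\kappa=p-\sigma-\tau-\Big(\frac qp-1\Big)(\tau+n-1-p)_+.
\end{equation}
The \emph{data} are $n,p,q,s,t,a,b,D$ and $K$.

Pointwise bounds imply coarse ones. If
\begin{equation}\label{pointwise}
\omega_-(x)|\xi|^p\le F(x,\xi)\le\omega_+(x)G(|\xi|),
\end{equation}
then the choice $\chi=0$ and H\"older's inequality give
\begin{equation}\label{averages}
\Lambda(Q)\le\fint_Q\omega_+,\qquad\lambda(Q)^{-1}\le\Big(\fint_Q\omega_-^{-1/(p-1)}\Big)^{p-1}.
\end{equation}
These bounds can be far from sharp.

\begin{Exa}
Let $F=\omega|\xi|^p$ and $q=p$. Suppose that $3^{-jt}\le\omega\le3^{js}$ on the central third of each cube of $\D_j$, and that $\omega=1$ elsewhere. For $Q\in\D_j$, we have $\Lambda(Q)\lesssim1$, since $\xi\cdot x+\chi$ can be made constant on the central third. We also have $\lambda(Q)^{-1}\lesssim1$, since $\int_Q\nabla u$ depends only on the trace of $u$ on $\partial Q$. Both bounds pass to larger cubes, and \eqref{averages} handles the smaller ones. Thus $\Theta\lesssim1$ with $a=b=\infty$, uniformly in $j$. Yet for $s,t>0$, all moments of $\omega$ and $1/\omega$ may tend to infinity with $j$.
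\end{Exa}

\subsection{Statements of our results}

When $q>p$, the estimates involve the size of the function,
\[
S(u)=1+\big(E(u,\cu)/\lambda\big)^{1/p}+\|u\|_{L^1(\cu)}.
\]

\begin{Thm}\label{main}
Assume \eqref{F} and \eqref{CE} with $\kappa>0$.
\begin{enumerate}
\item[(i)] Every $K$-quasisubminimizer $u$ is locally bounded above, and for $\frac12\le r<R\le1$,
\begin{equation}\label{supbound}
\sup_{r\cu}u\le\Big(\frac{C\,\Theta\,S(u_+)^{q-p}}{R-r}\Big)^N\|u_+\|_{L^1(R\cu)}.
\end{equation}
\item[(ii)] Assume moreover that $q=p$, so that $\kappa>0$ means $\sigma+\tau<p$, and that $F$ is homogeneous of degree $p$ in $\xi$. There is $\varrho_0>0$, depending only on the data, such that every nonnegative $K$-quasisuperminimizer satisfies
\begin{equation}\label{weakH}
\|u\|_{L^{\varrho_0}(\frac35\cu)}\le\exp\big(C\Theta^{1/p}\big)\inf_{\frac35\cu}u.
\end{equation}
Every nonnegative $K$-quasiminimizer satisfies \eqref{H} with $C_{\mathrm H}=\exp(C\Theta^{1/p})$.
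\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}
Assume \eqref{F} and \eqref{pointwise}, with $\omega_+\in L^a$, $1/\omega_-\in L^b$ and
\begin{equation}\label{Lrange}
\frac1{qa}+\frac1{pb}+\frac1p-\frac1q<\frac1{n-1}.
\end{equation}
Then Theorem \ref{main} applies with $s=t=0$ and $\Theta\le\|\omega_+\|_{L^a}\|1/\omega_-\|_{L^b}$.
\end{Cor}

The condition of \cite{CMM} has $\frac1n$ on the right of \eqref{Lrange}. Up to endpoints, \eqref{Lrange} is the range of \cite{BS2} when $q=p$ and that of \cite{HS} when $a=b=\infty$.

Our second result shows that the condition $\kappa>0$ cannot be relaxed.

\begin{Pro}\label{sharp}
Suppose that $\sigma<n-1$, $\tau\le(n-1)(p-1)$ and $\kappa\le0$. There are integrands $F_j$ satisfying \eqref{F} with $D=2^q$ and \eqref{CE}, and nonnegative minimizers $u_j$, such that $\Theta$ and $S(u_j)$ stay bounded while $\sup_{\frac12\cu}u_j\to\infty$. If $q=p$, then $F_j=\omega_j(x)|\xi|^p$, and neither \eqref{LB} nor \eqref{H} holds with a constant independent of $j$.
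\end{Pro}

The restrictions on $\sigma$ and $\tau$ are natural. By \eqref{averages}, the values $n-1$ and $(n-1)(p-1)$ are those given by mere integrability of $\omega_+$ and $\omega_-^{-1/(p-1)}$.

\begin{Rem}
The growth $\exp(C\Theta^{1/p})$ is optimal. Let $F=L|\xi_1|^p+\sum_{i\ge2}|\xi_i|^p$ with $L\ge1$, so that $L\le\Theta\lesssim L$. Let $f>0$ solve $-(|f'|^{p-2}f')'=(p-1)c^pf^{p-1}$ on $(-1,1)$, with $c>0$ and $f(\pm1)=0$. Then $f(x_1)\exp(cL^{1/p}x_2)$ solves the Euler--Lagrange equation, so it is a minimizer. It forces $C_{\mathrm H}\ge\exp(cL^{1/p}/2)$. For $p=2$ this example is in \cite{AADKM}.
\end{Rem}

\begin{Rem}
Let $F=\xi\cdot\mathbf a\xi$. In \cite{AAKT} the quantities \eqref{upper} and \eqref{lower} are taken on simplices, the scales are summed, and the discount exponents are half of ours. Both $\Lambda(Q)$ and $\lambda(Q)^{-1}$ are at most the averages of their analogues over the simplices of $Q$. Hence the hypothesis of \cite{AAKT} implies ours, and Theorem \ref{main} contains their Harnack inequality. We do not recover two finer linear results of that paper: the optimal power of $\Theta$ in \eqref{supbound} and the endpoint exponent in \eqref{weakH}.
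\end{Rem}

\noindent\textbf{Idea of the proof of Theorem \ref{main}:} the main step is to construct, for a given function $w$, a cutoff $\eta$ for which $\int F(x,w\nabla\eta)$ is controlled by coarse quantities (Proposition \ref{cutoff}). We discard the cubes on which these quantities are too large. Most thin cubical shells avoid all discarded cubes. On each such shell we dominate $w$ by a sum of bump functions of all sizes, and this gives one cutoff per shell. Our bound on the energy of a single one is insufficient in the full range, and there is no equation to test with it. We therefore average over the shells. A bump of side $3^{-k}$ occurs for a proportion of order $3^{-k}$ of them, which compensates for its slope. The iterations of De Giorgi and Moser and the argument of Bombieri and Giusti \cite{BG} then finish the proof.

Several ingredients have precedents. Proposition \ref{cutoff} is a form of the cutoff Sobolev inequality of Barlow and Bass \cite{BB}, with a cutoff depending on the function as in \cite{GHL,BS1}. Good surfaces are selected in \cite{BS1,HS,AAKT}, and recovering a function from averages of its gradient at all scales is a basic device of \cite{AK,AADKM}. Eriksson-Bique \cite{EB} glues Sobolev functions by means of local averages and bumps of controlled capacity. Cutoffs whose gradient is confined to a set carrying a better Poincar\'e inequality are used by Devyver and Russ \cite{DR}.

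\section{Regularity of quasiminimizers under coarse ellipticity}

\subsection{Some elementary facts}

By convexity, evenness and \eqref{F},
\begin{equation}\label{convex}
F(x,\theta\xi)\le|\theta|F(x,\xi)\quad(|\theta|\le1),\qquad F(x,\xi+\zeta)\le D\big(F(x,\xi)+F(x,\zeta)\big).
\end{equation}
Also, $\sup_{|\xi|\le M}F(\cdot,\xi)\le\sum_iF(\cdot,nMe_i)$ is integrable for every $M$. We use two standard iteration lemmas \cite[Lemmas 6.1 and 7.1]{G}.

\begin{Lem}\label{iter}
\begin{enumerate}
\item[(a)] Let $f\ge0$ be bounded on $[r_0,R_0]$ and $0\le\vartheta<1$. If $f(r)\le\vartheta f(R)+A(R-r)^{-N}$ for all $r_0\le r<R\le R_0$, then $f(r_0)\le C(\vartheta,N)A(R_0-r_0)^{-N}$.
\item[(b)] Let $A,\iota>0$ and $B>1$. If $x_j\ge0$, $x_{j+1}\le AB^jx_j^{1+\iota}$ and $x_0\le A^{-1/\iota}B^{-1/\iota^2}$, then $x_j\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Corollary \ref{cor}]
The bound on $\Theta$ follows from \eqref{averages} and Jensen's inequality. If $\tau+n-1-p\ge0$, then
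\begin{equation}\label{kappa2}
\kappa=n-1-\sigma-\tfrac qp(\tau+n-1-p),
\end{equation}
and \eqref{Lrange} says exactly that this is positive. Otherwise $\kappa=p-\sigma-\tau>n-1-\sigma\ge0$.
\end{proof}

In Sections \ref{sec:poinc} to \ref{sec:harnack} we assume \eqref{F}, \eqref{CE} and $\kappa>0$. In particular $t<p$. Whenever two radii $r<R$ are given, we write $d=R-r$.

\subsection{A Poincar\'e inequality for triadic cubes}\label{sec:poinc}

Let $w\in\X$ and $Q\in\D_k$. The children of $Q$ are the cubes of $\D_{k+1}$ that it contains. Set
\[
e_Q=\frac{E(w,Q)}{|Q|},\qquad\delta_Q=\max\{|w_{Q'}-w_Q|:Q'\text{ a child of }Q\}.
\]
Let $P_kw$ be the function equal to $w_Q$ on each $Q\in\D_k$.

\begin{Lem}\label{osc}
There are numbers $\mu(Q)$, independent of $w$, with $\|\mu\|_{k,b}\lesssim\lambda^{-1}3^{kt}$ and
\begin{equation}\label{delta}
\delta_Q^p\lesssim3^{-kp}\mu(Q)e_Q,\qquad Q\in\D_k.
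\end{equation}
If $Q,Q'\in\D_k$ share a face, then
\begin{equation}\label{adjacent}
|w_Q-w_{Q'}|^p\lesssim3^{-kp}\big(\mu(Q)e_Q+\mu(Q')e_{Q'}\big).
\end{equation}
\end{Lem}

\begin{proof}
With $p'=p/(p-1)$, define
\[
\mu(Q)^{1/p}=\sum_{j\ge0}3^{-j}\Big(3^{-jn}\sum_{P\in\D_{k+j},\,P\subset Q}\lambda(P)^{-1/(p-1)}\Big)^{1/p'}.
\]
Since $pb\ge p'$ and $t<p$, the inequalities of Minkowski and Jensen give
\[
\|\mu\|_{k,b}^{1/p}\le\sum_{j\ge0}3^{-j}\|\lambda(\cdot)^{-1}\|_{k+j,b}^{1/p}\lesssim\big(\lambda^{-1}3^{kt}\big)^{1/p}.
\]

Let $g$ be $1$-Lipschitz on $Q$ with $|g|\le3^{-k}$. Write $g=P_kg+\sum_{j\ge1}(P_{k+j}g-P_{k+j-1}g)$. The $j$-th term is constant on the cubes of $\D_{k+j}$ and has size $\lesssim3^{-k-j}$. By \eqref{lower} and H\"older's inequality,
\begin{equation}\label{test}
\Big|\fint_Qg\,\partial_iw\Big|\lesssim\sum_{j\ge0}3^{-k-j}\,3^{-jn}\sum_{P\in\D_{k+j},\,P\subset Q}\Big|\fint_P\nabla w\Big|\le3^{-k}\big(\mu(Q)e_Q\big)^{1/p}.
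\end{equation}
Suppose that $Q'$ is the translate of $Q$ by $3^{-k}$ in the $i$-th direction. Let $g(x_i)$ be the tent function with slope $1$ on $Q$ and $-1$ on $Q'$, vanishing on the two extreme faces. Then $w_{Q'}-w_Q=|Q|^{-1}\int_{Q\cup Q'}g\,\partial_iw$, and \eqref{adjacent} follows from \eqref{test}.

Finally, a child $Q'$ of $Q$ satisfies $\mu(Q')\lesssim\mu(Q)$ and $e_{Q'}\lesssim e_Q$. Applying \eqref{adjacent} along chains of children proves \eqref{delta}.
\end{proof}

Let $\frac1{m_0}=\frac1p(1+\frac1b)$, so that $m_0\ge1$. We fix a finite $m>m_0$ with $n(\frac1{m_0}-\frac1m)<1-\frac tp$.

\begin{Lem}\label{sobolev}
For $w\in\X$ and $\frac12\le r<R\le1$,
\begin{equation}\label{Sob}
\|w\|_{L^m(r\cu)}\lesssim\big(E(w,R\cu)/\lambda\big)^{1/p}+d^{-n}\|w\|_{L^1(R\cu)}.
\end{equation}
For $U=\frac79\cu$, we have $\|w-w_U\|_{L^1(U)}\lesssim(E(w,U)/\lambda)^{1/p}$.
\end{Lem}

\begin{proof}
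Let $U$ be any union of cubes of $\D_{k_0}$ and let $k\ge k_0$. By \eqref{delta} and H\"older's inequality,
\[
\|P_{k+1}w-P_kw\|_{L^{m_0}(U)}\lesssim3^{-k}\|\mu\|_{k,b}^{1/p}E(w,U)^{1/p}\lesssim3^{-k(1-t/p)}\big(E(w,U)/\lambda\big)^{1/p}.
\]
The function on the left is constant on the cubes of $\D_{k+1}$, so passing to its $L^m$ norm costs a factor $3^{(k+1)n(1/m_0-1/m)}$. By the choice of $m$ we can sum over $k$, and
\[
\|w-P_{k_0}w\|_{L^m(U)}\lesssim\big(E(w,U)/\lambda\big)^{1/p}.
\]
For \eqref{Sob}, take $d/6<3^{-k_0}\le d/2$ and let $U\subset R\cu$ be the union of the cubes which meet $r\cu$. Then $|P_{k_0}w|\lesssim d^{-n}\|w\|_{L^1(R\cu)}$ on $U$. For the second claim, take $k_0=2$. The set $\frac79\cu$ consists of $7^n$ cubes of $\D_2$, whose averages are compared by \eqref{adjacent}.
\end{proof}

\subsection{A cutoff adapted to a given function}

For $Q\in\D_k$, let $3Q$ be the concentric cube of triple side. Let $\nu(Q)$ be the sum of $\Lambda(Q')$ over the cubes $Q'\in\D_k$ contained in $3Q$. Then $\|\nu\|_{k,a}\le3^n\Lambda3^{ks}$.

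\begin{Lem}\label{bump}
Let $Q\in\D_k$ with $3Q\subset\cu$, and let $A>0$. There is $\varphi\in\X$ with $\one_Q\le\varphi\le\one_{3Q}$ and
\[
\int_\cu F(x,A3^{-k}\nabla\varphi)\le2n\,\nu(Q)|Q|\,G(A).
\]
\end{Lem}

\begin{proof}
Let $z$ be the center of $Q$ and $f_i(x)=\min\big(1,(\frac32-3^k|x_i-z_i|)_+\big)$. On each cube $Q'\in\D_k$ in $3Q$, the function $f_i$ is either constant or affine with slope $3^k$. In the second case, \eqref{upper} provides $\chi_{i,Q'}\in\X_0(Q')$ with
\[
\int_{Q'}F\big(x,A3^{-k}\nabla(f_i+\chi_{i,Q'})\big)\le2\Lambda(Q')|Q|\,G(A).
\]
In the first case put $\chi_{i,Q'}=0$. Let $g_i=f_i+\sum_{Q'}\chi_{i,Q'}$ and $\varphi=\min(1,g_1,\dots,g_n)_+$. All the $g_i$ equal $1$ on $Q$, and at each point outside $3Q$ one of them vanishes. Almost everywhere, $\nabla\varphi$ is $0$ or one of the $\nabla g_i$. This gives the estimate.
\end{proof}

\begin{Pro}\label{cutoff}
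Let $w\in\X$ be bounded with $\inf w>0$, let $\frac12\le r<R\le1$ and $0<\theta\le1$. There is $\eta\in\X$ with compact support in $R\cu$, $0\le\eta\le1$ and $\eta=1$ on $r\cu$, such that
\begin{equation}\label{CS}
\int_\cu F(x,w\nabla\eta)\le S(w)^{q-p}\Big[\theta\,\Theta\,E(w,R\cu)+\Big(\frac C{\theta d}\Big)^N\Lambda\,\|w\|_{L^1(R\cu)}^p\Big].
\end{equation}
\end{Pro}

\begin{proof}
Write $S=S(w)$. Let $h=3^{-k_0}$ be the largest power of $\frac13$ not exceeding $(\theta d/C_0)^{C_0}$. The constant $C_0$ depends only on the data, and is taken large enough for the finitely many smallness conditions on $h$ met below. The first of them is $h\le d/100$.

\smallskip
\emph{Step 1: good cubes.} Let $\eps=\kappa p/(4q)$. Fix $C_1$ such that $\|\nu\|_{k,a}\le C_1\Lambda3^{ks}$ and $\|\mu\|_{k,b}\le C_1\lambda^{-1}3^{kt}$ for all $k$. Call $Q\in\D_k$ \emph{good} if
\[
\nu(Q)\le C_1\Lambda3^{k(\sigma+\eps)},\qquad\mu(Q)\le C_1\lambda^{-1}3^{k(\tau+\eps)},\qquad e_Q\le E(w,\cu)\,3^{k(n-1+\eps)},
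\]
and \emph{bad} otherwise. By Chebyshev's inequality, these conditions fail for at most $3^{k(1-a\eps)}$, $3^{k(1-b\eps)}$ and $3^{k(1-\eps)}$ cubes respectively. (An infinite exponent gives no exception.) With $\eps'=\eps\min(1,b)$, there are thus at most $3\cdot3^{k(1-\eps')}$ bad cubes in $\D_k$.

If $Q$ is good, \eqref{delta} gives
\[
\delta_Q^p\lesssim\lambda^{-1}3^{k(\tau+\eps-p)}e_Q,\qquad\max(1,\delta_Q^p)\lesssim S^p\,3^{k((\tau+n-1-p)_++2\eps)}.
\]
We have $G(y)=y^p\max(1,y^p)^{q/p-1}$ and $2\eps q/p=\kappa/2$. By the definition of $\kappa$, it follows that
\begin{equation}\label{good}
\nu(Q)|Q|\,G(\delta_Q)\lesssim S^{q-p}\,\Theta\,3^{-k\kappa/2}E(w,Q).
\end{equation}

\emph{Step 2: shells avoiding the bad cubes.} Put $|x|_*=2\max_i|x_i|$, so that $r\cu=\{|x|_*<r\}$. Let $\mathcal I_k$ be the family of intervals $3^{-k}(2i-1,2i+1)$, $i\in\mathbb Z$. These families are nested. For $Q\in\D_k$, the values of $|x|_*$ on $Q$ lie in a single interval $I(Q)\in\mathcal I_k$. The intervals $I(Q)$ of all bad cubes of generations $k\ge k_0$ have total length at most $6\sum_{k\ge k_0}3^{-k\eps'}\le d/8$.

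Let $\ell>k_0$. Let $\mathcal J$ be the set of those $J\in\mathcal I_\ell$ which lie in $(r+\frac d4,R-\frac d4)$, but in no $I(Q)$ with $Q$ bad of generation $k\in[k_0,\ell)$. Their total length is at least $\frac d2-4h-\frac d8\ge\frac d4$. Hence
\begin{equation}\label{count}
\#\mathcal J\ge3^\ell d/8.
\end{equation}
For $k_0\le k<\ell$, let $\mathcal G_k$ be the set of cubes $Q\in\D_k$ such that $I(Q)\supset J$ for some $J\in\mathcal J$. These cubes are good. For such $Q$ and $J$,
\begin{equation}\label{near}
x\in3Q\quad\Longrightarrow\quad J\subset[\,|x|_*-4h,\ |x|_*+4h\,].
\end{equation}
In particular $3Q$ is relatively compact in $R\cu$.

\smallskip
\emph{Step 3: definition of $\eta$.} Let $\pi_k=c\,3^{-(k-k_0)\kappa/(4q)}$, with $c$ chosen so that $\sum_{k\ge k_0}\pi_k=1$. For $Q\in\mathcal G_k$, set
\[
c_Q=\begin{cases}\delta_Q+w_Q&\text{if }k=k_0,\\ \delta_Q&\text{if }k>k_0,\end{cases}
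\qquad A_Q=\frac{8\cdot3^nc_Q}{d\,\pi_k}.
\]
Let $\varphi_Q$ be given by Lemma \ref{bump} with $A=A_Q$. Cubes with $c_Q=0$ are omitted from the sums below. For $J\in\mathcal J$, define
\[
\Phi_J=\sum_{k=k_0}^{\ell-1}\ \sum_{Q\in\D_k,\,I(Q)\supset J}c_Q\varphi_Q.
\]
Suppose that $|x|_*\in J$, and let $Q_k\in\D_k$ be the cube containing $x$. Then $I(Q_k)\supset J$ for $k_0\le k<\ell$. Thus, for almost every such $x$,
\begin{equation}\label{major}
\Phi_J(x)\ge w_{Q_{k_0}}+\sum_{k=k_0}^{\ell-1}\delta_{Q_k}\ge P_\ell w(x).
\end{equation}
Let $\zeta_J$ be the continuous function of $|x|_*$ which equals $1$ to the left of $J$, equals $0$ to its right, and is affine on $J$. We put
\[
m_J=\min(1,\Phi_J/w),\qquad\eta_J=\zeta_J+(1-\zeta_J)m_J,\qquad\eta=\frac1{\#\mathcal J}\sum_{J\in\mathcal J}\eta_J.
\]
All sums are finite, so $\eta\in\X$. It takes values in $[0,1]$, equals $1$ on $r\cu$ and has compact support in $R\cu$.

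\smallskip
\emph{Step 4: the energy.} Almost everywhere,
\[
w\nabla\eta_J=(w-\Phi_J)_+\nabla\zeta_J+(1-\zeta_J)\one_{\{\Phi_J<w\}}\big(-m_J\nabla w+\nabla\Phi_J\big).
\]
Averaging these three terms over $J$ gives $w\nabla\eta=V_1+V_2+V_3$.

The gradients $\nabla\zeta_J$ have length at most $3^\ell$ and are carried by disjoint shells. By \eqref{count} and \eqref{major}, $|V_1|\le8d^{-1}|w-P_\ell w|$. The right side is bounded uniformly in $\ell$ and tends to $0$ almost everywhere. By dominated convergence, we may fix $\ell$ so large that
\[
\int_\cu F(x,V_1)\le\Lambda\|w\|^p_{L^1(R\cu)}.
\]
The remaining estimates do not depend on $\ell$.

Next, $V_2=-\theta_0(x)\nabla w$, where $\theta_0(x)\ge0$ is at most the proportion of intervals $J$ with $\Phi_J(x)>0$. This proportion vanishes outside $R\cu$, and is at most $32h/d$ by \eqref{count} and \eqref{near}. So \eqref{convex} gives
\[
\int_\cu F(x,V_2)\le32\,h\,d^{-1}E(w,R\cu).
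\]

Finally, a cube $Q\in\mathcal G_k$ occurs in $\Phi_J$ for at most $3^{\ell-k}$ intervals $J$. Therefore
\[
V_3=\sum_k\sum_{Q\in\mathcal G_k}\theta_Q(x)\,c_Q\nabla\varphi_Q,\qquad0\le\theta_Q\le8\cdot3^{-k}/d.
\]
By the choice of $A_Q$, we have $\theta_Qc_Q\le3^{-n}\pi_k\,A_Q3^{-k}$. At almost every point, at most $3^n$ cubes of each generation contribute. Hence $V_3(x)$ is a convex combination of $0$ and the vectors $A_Q3^{-k}\nabla\varphi_Q(x)$, the latter having coefficients at most $\pi_k$. By Lemma \ref{bump},
\[
\int_\cu F(x,V_3)\lesssim\sum_k\pi_k\sum_{Q\in\mathcal G_k}\nu(Q)|Q|G(A_Q)
\lesssim d^{-q}\sum_k3^{(k-k_0)\kappa/4}\sum_{Q\in\mathcal G_k}\nu(Q)|Q|G(c_Q).
\]
We bound the terms $G(\delta_Q)$ by \eqref{good}. For the terms $G(w_Q)$, which occur only when $k=k_0$, we use
\[
G(w_Q)\le h^{-nq}S^{q-p}\|w\|_{L^1(R\cu)}^p,\qquad\sum_{Q\in\D_{k_0}}\nu(Q)|Q|\lesssim\Lambda h^{-s}.
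\]
This yields
\[
\int_\cu F(x,V_3)\lesssim d^{-q}S^{q-p}\Big(\Theta\,h^{\kappa/2}E(w,R\cu)+\Lambda\,h^{-nq-s}\|w\|^p_{L^1(R\cu)}\Big).
\]
We add the three estimates using \eqref{convex}. Since $S,\Theta\ge1$, this proves \eqref{CS} when $C_0$ is large enough.
\end{proof}

\subsection{Local boundedness}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $T=\Theta S(u_+)^{q-p}$, and let $w=(u-y)_+$ for a level $y\ge0$. For $j\ge1$ put $w^j=\min(w,j)$. Let $\eta$ be the cutoff of Proposition \ref{cutoff} for $w^j+1/j$, and note that $S(w^j+1/j)\le2S(u_+)$.

We use \eqref{QM} with $\varphi=-\eta w^j$. The set $\{\varphi\ne0\}$ contains $\{w>0\}\cap r\cu$ and is contained in $\{w>0\}\cap R\cu$. On it,
\[
\nabla u=\nabla w,\qquad\nabla(u+\varphi)=(1-\eta)\nabla w^j+\one_{\{w>j\}}\nabla w-w^j\nabla\eta.
\]
By \eqref{convex},
\[
E(w,r\cu)\lesssim E(w,R\cu\setminus r\cu)+E(w,\{w>j\})+\int_\cu F\big(x,(w^j+1/j)\nabla\eta\big).
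\]
Inserting \eqref{CS} and letting $j\to\infty$, we find $C_2\ge1$ such that
\[
E(w,r\cu)\le C_2\big(E(w,R\cu)-E(w,r\cu)+\theta TE(w,R\cu)\big)+\Big(\frac C{\theta d}\Big)^N\lambda T\|w\|^p_{L^1(R\cu)}.
\]
Take $\theta=1/(2C_2T)$ and collect the terms $E(w,r\cu)$ on the left. The coefficient of $E(w,R\cu)$ becomes $(C_2+\frac12)/(C_2+1)<1$. This holds for all pairs of radii, so Lemma \ref{iter}(a) gives $E(w,r\cu)\le(CT/d)^N\lambda\|w\|^p_{L^1(R\cu)}$. Using \eqref{Sob} with an intermediate radius, we obtain
\begin{equation}\label{RH}
\|(u-y)_+\|_{L^m(r\cu)}\le(CT/d)^N\|(u-y)_+\|_{L^1(R\cu)}.
\end{equation}

Now let $M>0$, $y_j=(1-2^{-j})M$, $r_j=r+2^{-j}d$ and $x_j=M^{-1}\|(u-y_j)_+\|_{L^1(r_j\cu)}$. The set $\{u>y_{j+1}\}\cap r_j\cu$ has measure at most $2^{j+1}x_j$. By H\"older's inequality and \eqref{RH},
\[
x_{j+1}\le(CT2^j/d)^N\,x_j\,(2^{j+1}x_j)^{1-1/m}.
\]
By Lemma \ref{iter}(b), $x_j\to0$ as soon as $M\ge(CT/d)^N\|u_+\|_{L^1(R\cu)}$, with larger $C$ and $N$. Then $u\le M$ on $r\cu$, which is \eqref{supbound}.
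\end{proof}

\subsection{The Harnack inequality}\label{sec:harnack}

Here $q=p$ and $F$ is $p$-homogeneous, so $F(x,\cdot)^{1/p}$ is a seminorm. The ratio $\Theta$ may blow up under rescaling to small cubes. The covering argument of \cite{DT} is therefore unavailable, and we use Moser's iteration. Caccioppoli inequalities for powers of quasisuperminimizers are studied in \cite{BM,BBM}. We need one which is uniform across the exponent $0$, and we give a direct proof.

\begin{Lem}\label{powers}
There is $\gamma_0\in(0,p)$, depending only on $p$ and $K$, with the following property. Let $u$ be a bounded $K$-quasisuperminimizer with $\inf u>0$. Let $\eta\in\X$ have compact support and values in $[0,1]$. Then, uniformly for $-\infty<\gamma\le\gamma_0$,
\[
\int_\cu\eta^pu^{\gamma-p}F(x,\nabla u)\lesssim\int_\cu u^\gamma F(x,\nabla\eta).
\]
\end{Lem}

\begin{proof}
Denote the two integrals by $X^p$ and $Y^p$; both are finite. Choose $\eps\in(0,1)$ with $K\eps^{p-1}<1$, and then $\gamma_0\in(0,p\eps)$ so small that
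\[
L:=K\,\frac{p-\gamma_0}{p\eps-\gamma_0}<\eps^{-p}.
\]
Let $\beta=p-\gamma$. For $y>0$, set $g_y=y\eta^{p/\beta}/u$ and $v_y=u\max(1,g_y)^{1-\eps}$. Then $v_y\in\X$, because $\max(1,g_y)=\max(1,y^{\beta/p}\eta u^{-\beta/p})^{p/\beta}$. The function $v_y-u$ is nonnegative, has compact support, and is positive exactly on $\{g_y>1\}$. On that set,
\[
\nabla v_y=g_y^{1-\eps}Z,\qquad Z=\eps\nabla u+(1-\eps)\frac p\beta\,\frac{u\nabla\eta}\eta.
\]
So \eqref{QM} gives
\[
\int_{\{g_y>1\}}F(x,\nabla u)\le K\int_{\{g_y>1\}}g_y^{p(1-\eps)}F(x,Z).
\]
Multiply by $y^{-\beta-1}$ and integrate over $y>0$. At a point where $\eta>0$, the substitution $g=g_y$ turns $y^{-\beta-1}dy$ into $\eta^pu^{-\beta}g^{-\beta-1}dg$. Since $\beta-p(1-\eps)=p\eps-\gamma>0$, Tonelli's theorem gives
\[
X^p\le K\,\frac{p-\gamma}{p\eps-\gamma}\int_{\{\eta>0\}}\eta^pu^{-\beta}F(x,Z).
\]
The factor in front increases with $\gamma$, so it is at most $L$. By Minkowski's inequality, $X\le L^{1/p}\big(\eps X+\frac p{p-\gamma_0}Y\big)$. As $L^{1/p}\eps<1$, the lemma follows.
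\end{proof}

Set $\alpha_0=\gamma_0/p<1$ and $T_\alpha=1+|\alpha|\Theta^{1/p}$.

\begin{Lem}\label{moser}
Let $u$ be as in Lemma \ref{powers}. Suppose that $f=u$ and $0<\alpha\le\alpha'\le m\alpha_0$, or that $f=1/u$, $0<\alpha<\infty$ and $\alpha\le\alpha'\le\infty$. Then, for $\frac12\le r<R\le1$,
\[
\|f\|_{L^{\alpha'}(r\cu)}\le(CT_\alpha/d)^{N/\alpha}\|f\|_{L^\alpha(R\cu)}.
\]
\end{Lem}

\begin{proof}
Let $z\le\alpha_0$ be nonzero and $w=u^z$. We apply Lemma \ref{powers} with $\gamma=pz$ and the cutoff of Proposition \ref{cutoff} for $w$. For some $C_3\ge1$,
\[
E(w,r\cu)\le C_3|z|^p\Big[\theta\Theta E(w,R\cu)+\Big(\frac C{\theta d}\Big)^N\Lambda\|w\|_{L^1(R\cu)}^p\Big].
\]
Take $\theta=1/(2C_3T_z^p)$ and note that $|z|^p\Lambda\le T_z^p\lambda$. Lemma \ref{iter}(a) and \eqref{Sob} give
\begin{equation}\label{step}
\|u^z\|_{L^m(r\cu)}\le(CT_z/d)^N\|u^z\|_{L^1(R\cu)}.
\end{equation}

For finite $\alpha'$, write $\alpha'=m^J\tilde\alpha$ with an integer $J\ge0$ and $\alpha/m<\tilde\alpha\le\alpha$. For $0\le j<J$, use \eqref{step} with $z=\pm m^j\tilde\alpha$ and a gap $2^{-j-1}d$ between the radii. Since $T_z\le m^jT_\alpha$, we get
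\[
\|f\|_{L^{\alpha'}(r\cu)}\le\prod_{j\ge0}\big(C(2m)^jT_\alpha/d\big)^{N/(m^j\tilde\alpha)}\,\|f\|_{L^{\tilde\alpha}(R\cu)}.
\]
The product has the required form, and $\|f\|_{L^{\tilde\alpha}}\le\|f\|_{L^\alpha}$ because $|R\cu|\le1$. The constant does not depend on $\alpha'$, so the case $\alpha'=\infty$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $u\ge0$ is a $K$-quasisuperminimizer, so is $\min(u,j)+1/j$. Indeed, given $\varphi\ge0$, apply \eqref{QM} to $u$ and $\min(\varphi,(j-u)_+)$. To prove \eqref{weakH}, we may therefore assume that $u$ is bounded and $\inf u>0$.

Let $U=\frac79\cu$. Multiplying $u$ by a constant, we may also assume that $(\log u)_U=0$. Proposition \ref{cutoff} with $w=1$ gives a cutoff equal to $1$ on $U$ with $E(\eta,\cu)\lesssim\Lambda$. By Lemma \ref{powers} with $\gamma=0$, $E(\log u,U)\lesssim\Lambda$. Lemma \ref{sobolev} then gives $\|\log u\|_{L^1(U)}\lesssim\Theta^{1/p}$.

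Let $\alpha_1=\alpha_0\Theta^{-1/p}$, and let $g$ be $u^{\alpha_1}$ or $u^{-\alpha_1}$. Then $\|\log g\|_{L^1(U)}\le A$ for some $A\ge1$ depending only on the data. Since $T_\alpha\le2$ for $0<\alpha\le\alpha_1$, Lemma \ref{moser} gives
\begin{equation}\label{BGhyp}
\|g\|_{L^1(r\cu)}\le(C/d)^{N/\varrho}\|g\|_{L^\varrho(R\cu)},\qquad0<\varrho\le1.
\end{equation}
We now follow \cite{BG}. Put $\psi(r)=\log_+\|g\|_{L^1(r\cu)}$. Fix $\frac23\le r<R\le\frac79$, and write $\psi=\psi(R)$ and $B=2(C/d)^N$, with the constants of \eqref{BGhyp}. If $\psi\le2AB^4$, then $\psi(r)\le2AB^4$.

Otherwise, let $\varrho=\psi^{-1}\log(\psi/2A)\in(0,\frac12]$. The set $\{\log g>\psi/2\}\cap U$ has measure at most $2A/\psi=e^{-\varrho\psi}$. Using H\"older's inequality on this set,
\[
\int_{R\cu}g^\varrho\le e^{\varrho\psi/2}+e^{\varrho\psi}e^{-\varrho\psi(1-\varrho)}\le2e^{\varrho\psi/2}.
\]
Then \eqref{BGhyp} gives $\psi(r)\le\frac12\psi+\varrho^{-1}\log B\le\frac34\psi$.

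In both cases $\psi(r)\le\frac34\psi(R)+2AB^4$. By Lemma \ref{iter}(a), $\psi(\frac23)\le C$. So the $L^{\alpha_1}(\frac23\cu)$ norms of $u$ and $1/u$ are at most $e^{C/\alpha_1}$. One more application of Lemma \ref{moser}, with $\alpha=\alpha_1$, gives
\[
\|u\|_{L^{m\alpha_0}(\frac35\cu)}\le\exp(C\Theta^{1/p}),\qquad\|1/u\|_{L^\infty(\frac35\cu)}\le\exp(C\Theta^{1/p}).
\]
This proves \eqref{weakH} with $\varrho_0=m\alpha_0$.

Finally, let $u\ge0$ be a $K$-quasiminimizer and $\varrho=\min(\varrho_0,\frac12)$. By part (i), $u$ is bounded on $\frac35\cu$. For $\frac12\le r<R\le\frac35$, \eqref{supbound} and Young's inequality give
\[
\sup_{r\cu}u\le(C\Theta/d)^N\big(\sup_{R\cu}u\big)^{1-\varrho}\|u\|^\varrho_{L^\varrho(\frac35\cu)}\le\tfrac12\sup_{R\cu}u+(C\Theta/d)^{N/\varrho}\|u\|_{L^\varrho(\frac35\cu)}.
\]
Lemma \ref{iter}(a) and \eqref{weakH} now give \eqref{H}, the power of $\Theta$ being absorbed in the exponential.
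\end{proof}

\subsection{Negative results}

We use a conducting tube with an insulating coat. This geometry is the one used for linear equations in \cite{AAKT}.

\begin{proof}[Proof of Proposition \ref{sharp}]
We have $\tau+n-1-p>0$, since otherwise $\kappa\ge n-1-\sigma>0$. So \eqref{kappa2} holds. Write $x=(x_1,x')$ and let $h=3^{-j}$ with $j\ge2$. Consider the tubes $Z_1=\{|x'|_\infty<h/2\}$ and $Z_2=\{|x'|_\infty<3h/2\}$ in $\cu$. For a constant $L\ge1$ to be chosen, let
\[
F_j(x,\xi)=\begin{cases}|\xi|^p+Lh^{-\sigma}|\xi|^q&\text{in }Z_1,\\ h^\tau|\xi|^p&\text{in }Z_2\setminus Z_1,\\ |\xi|^p&\text{elsewhere,}\end{cases}
\]
and let $\X$ consist of all functions of finite energy.

We first check \eqref{CE}. Fix $k$ and let $\rho=\max(3^{-k},h)$. The proportion of cubes of $\D_k$ which meet $Z_2$ is $\lesssim\rho^{n-1}$. For these cubes, \eqref{averages} and the restrictions on $\sigma$ and $\tau$ give
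\[
\Lambda(Q)\lesssim1+Lh^{-\sigma}(h/\rho)^{n-1}\lesssim L\rho^{-\sigma},\qquad
\lambda(Q)^{-1}\lesssim1+h^{-\tau}(h/\rho)^{(n-1)(p-1)}\lesssim\rho^{-\tau}.
\]
For the other cubes both quantities are at most $1$. Hence $\|\Lambda(\cdot)\|_{k,a}\lesssim L\rho^{-s}\le L3^{ks}$ and $\|\lambda(\cdot)^{-1}\|_{k,b}\lesssim3^{kt}$. Thus $\Lambda\lesssim L$ and $\lambda^{-1}\lesssim1$, uniformly in $j$.

Let $M=h^{-(\tau+n-1-p)/p}$, which tends to infinity with $j$. Let $v=v(x')$ equal $M$ on $Z_1$ and $0$ outside $Z_2$, with $0\le v\le M$ and $|\nabla v|\le M/h$. By strict convexity and coercivity, the energy has a unique minimizer $u_j$ in $v+W_0^{1,p}(\cu)$. By truncation, $0\le u_j\le M$. Moreover
\[
E(u_j,\cu)\le E(v,\cu)\le3^{n-1}h^{\tau+n-1-p}M^p=3^{n-1}.
\]

On almost every segment parallel to the $x_1$-axis, $u_j$ is absolutely continuous and has the same end values as $v$. Outside $Z_2$ these values vanish, so $\|u_j\|_{L^1(\cu\setminus Z_2)}\le E(u_j,\cu)^{1/p}$. Also $\|u_j\|_{L^1(Z_2)}\lesssim Mh^{n-1}\le h$, because $\tau\le(n-1)(p-1)$. Hence $S(u_j)\lesssim1$.

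Suppose that $u_j\le M/2$ on $\frac12\cu$. Then $\int|\partial_1u_j|\,dx_1\ge M/2$ on almost every segment in $Z_1$. By \eqref{kappa2} and $\kappa\le0$,
\[
E(u_j,\cu)\ge Lh^{n-1-\sigma}(M/2)^q=2^{-q}Lh^\kappa\ge2^{-q}L.
\]
This is impossible for $L=2^q3^n$. With this choice, $\sup_{\frac12\cu}u_j>M/2\to\infty$, while $\inf_{\frac12\cu}u_j\lesssim\|u_j\|_{L^1(\cu)}\lesssim1$.
\end{proof}

\end{document}
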